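\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\tem}{\mathrm{tem}}
\newcommand{\rap}{\mathrm{rap}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\MP}{(\mathbf{MP})}
\newcommand{\MPp}{(\mathbf{MP}')}
\renewcommand{\rho}{\varrho}

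\title{A short proof of the scaling limit of the\\ continuous-space symbiotic branching model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the symbiotic branching model, two populations diffuse on the line and branch only where they meet. Blath, Hammer and Ortgiese proved that, for complementary Heaviside initial conditions and noise correlation $\rho<-1/\sqrt2$, the diffusively rescaled model converges in the space of continuous measure-valued paths to the unique solution of a martingale problem with separated types. We give a short proof of this theorem, valid for all tempered initial densities. Tightness follows from one inequality for nonnegative martingales, which replaces the analysis of a four-particle dual. Uniqueness follows by duality with the finite rate model, so that no infinite rate dual has to be constructed. A separate final section extends the theorem to all $\rho\in(-1,0)$.
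\end{abstract}

\section{Introduction}

\subsection{The symbiotic branching model and its rescaling}

Etheridge and Fleischmann \cite{EF04} introduced a model of two diffusing populations, each of which branches at a rate proportional to the local density of the other. The densities $u,v\ge0$ solve
\begin{equation}\label{spde}
\mathrm{cSBM}(\rho,\gamma)_{u_0,v_0}:\qquad
\begin{cases}
\partial_tu_t(x)=\frac12\Delta u_t(x)+\sqrt{\gamma u_t(x)v_t(x)}\,\dot W^{1}_t(x),\\[2pt]
\partial_tv_t(x)=\frac12\Delta v_t(x)+\sqrt{\gamma u_t(x)v_t(x)}\,\dot W^{2}_t(x),
\end{cases}
\end{equation}
for $x\in\R$, where $\gamma>0$ and the two space-time white noises have correlation $\rho$. The case $\rho=0$ is the mutually catalytic model \cite{DP98}, and $\rho=-1$ with $u_0+v_0=1$ is the stepping stone model. We denote the solution by $(u^{[\gamma]},v^{[\gamma]})$, identify densities with measures, and put
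\[
\Lambda^{[\gamma]}_t(dx)=\gamma\int_0^tu^{[\gamma]}_s(x)v^{[\gamma]}_s(x)\,ds\,dx .
\]

For the complementary Heaviside initial conditions $(u_0,v_0)=(\one_{\R^-},\one_{\R^+})$, the scaling property \cite[Lemma 8]{EF04} reads
\begin{equation}\label{scaling}
\bigl(u^{[\gamma]}_{n^2t}(nx),v^{[\gamma]}_{n^2t}(nx)\bigr)_{t,x}
\overset{d}{=}\bigl(u^{[n\gamma]}_t(x),v^{[n\gamma]}_t(x)\bigr)_{t,x}.
\end{equation}
The diffusive scaling limit is therefore the limit $\gamma\to\infty$. Tribe \cite{T95} found it for $\rho=-1$: the two types occupy the two sides of a Brownian motion. On the lattice, infinite rate limits were constructed by Klenke and Mytnik \cite{KM12} and by D\"oring and Mytnik \cite{DM12}.

The main theorem of Blath, Hammer and Ortgiese \cite[Theorems 1.5 and 1.12]{BHO16} establishes and characterizes the limit, in the space of continuous paths, for Heaviside data and $\rho<-1/\sqrt2$. For other data and other $\rho\in(-1,0)$ they obtain convergence in the weaker Meyer--Zheng topology. Later work relates the limit to the lattice model \cite{HO15} and treats $\rho=-1$ with bounded data \cite{HOV18}; see \cite{BO20} for a survey. The moments of the model are governed by the critical curve of \cite{BDE11},
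\[
p(\rho)=\frac{\pi}{\arccos(-\rho)},\qquad p(-1)=\infty .
\]
We have $p(\rho)>2$ exactly when $\rho<0$, and $p(\rho)>4$ exactly when $\rho<-1/\sqrt2$.

\subsection{Main results}

We recall the two martingale problems of \cite{BHO16}. In both, $(\mu_0,\nu_0)=(u_0,v_0)$ is a given pair of nonnegative tempered functions. The spaces are defined in Appendix~\ref{app:notation}. An increasing measure-valued process $\Lambda$ is also viewed as a measure $\Lambda(ds,dx)$ on space-time.

\begin{defn}
A continuous $\cM_\tem^2$-valued process $(\mu,\nu)$ solves $\MP$ if there is a continuous $\cM_\tem$-valued process $\Lambda$ such that, for $\phi,\psi\in\cC^{(2)}_\rap$,
\[
M_t(\phi)=\la\mu_t-\mu_0,\phi\ra-\tfrac12\int_0^t\la\mu_s,\Delta\phi\ra\,ds,\qquad
N_t(\phi)=\la\nu_t-\nu_0,\phi\ra-\tfrac12\int_0^t\la\nu_s,\Delta\phi\ra\,ds
\]
are square-integrable martingales with\footnote{Definition 1.7 of \cite{BHO16} displays these identities for $\psi=\phi$. We state the bilinear form, in which they are used there (Lemma A.3).}
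\[
[M(\phi),M(\psi)]_t=[N(\phi),N(\psi)]_t=\la\Lambda_t,\phi\psi\ra,\qquad
[M(\phi),N(\psi)]_t=\rho\la\Lambda_t,\phi\psi\ra .
\]
\end{defn}

The second problem uses the self-duality function of \cite{M98a,EF04},
\begin{gather*}
F(\mu,\nu,\phi,\psi)=\exp\lla\mu,\nu,\phi,\psi\rra,\\
\lla\mu,\nu,\phi,\psi\rra=-\sqrt{1-\rho}\,\la\mu+\nu,\phi+\psi\ra+i\sqrt{1+\rho}\,\la\mu-\nu,\phi-\psi\ra .
\end{gather*}

\begin{defn}
A c\`adl\`ag $\cM_\tem^2$-valued process $(\mu,\nu)$ solves $\MPp$ if there is an increasing c\`adl\`ag $\cM_\tem$-valued process $\Lambda$, with $\Lambda_0=0$ and $\E\Lambda_t\in\cM_\tem$, such that
\begin{equation}\label{mpF}
F_t-F_0-\tfrac12\int_0^tF_s\,\lla\mu_s,\nu_s,\Delta\phi,\Delta\psi\rra\,ds
-4(1-\rho^2)\int_{[0,t]\times\R}F_s\,\phi(x)\psi(x)\,\Lambda(ds,dx)
\end{equation}
is a martingale for all nonnegative $\phi,\psi\in\cC^{(2)}_\rap$. Here $F_t=F(\mu_t,\nu_t,\phi,\psi)$.
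\end{defn}

The finite rate model solves both problems for every $\gamma$. The limit is singled out by the \emph{separation of types} condition: for all $t>0$, $x\in\R$ and $\eps>0$,
\begin{equation}\label{sep}
S_{t+\eps}u_0(x)\,S_{t+\eps}v_0(x)\ \ge\ \E\bigl[S_\eps\mu_t(x)\,S_\eps\nu_t(x)\bigr]\xrightarrow{\ \eps\downarrow0\ }0,
\end{equation}
where $(S_t)$ is the heat semigroup.

\begin{theorem}\label{thm:main}
Let $\rho\in(-1,-1/\sqrt2)$ and $u_0,v_0\in\cB^+_\tem$. As $\gamma\to\infty$, the processes $(u^{[\gamma]},v^{[\gamma]})$ converge in law in $\cC_{[0,\infty)}(\cM_\tem^2)$. The limit $(\mu,\nu)$ has the following properties.
\begin{itemize}
\item[(a)] It is the unique (in law) solution of $\MPp$ satisfying \eqref{sep}, and also the unique solution of $\MP$ satisfying \eqref{sep}.
\item[(b)] For each $t>0$, the measures $\mu_t$ and $\nu_t$ are almost surely absolutely continuous.
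\item[(c)] For each $t>0$, their densities satisfy $\mu_t(x)\nu_t(x)=0$, $\p\otimes dx$-almost everywhere.
\end{itemize}
For $\rho=-1$ and complementary Heaviside data, the convergence, (b) and (c) hold as well.
\end{theorem}

By \eqref{scaling}, the Heaviside case of Theorem~\ref{thm:main} is \cite[Theorems 1.5 and 1.12]{BHO16}. Its proof ends with Section~\ref{sec:unique}. One further argument removes the restriction on $\rho$.

\begin{theorem}\label{thm:all}
The conclusions of Theorem~\ref{thm:main} hold for all $\rho\in(-1,0)$.
\end{theorem}

\begin{rem}
Theorem~\ref{thm:all} strengthens the Meyer--Zheng convergence of \cite[Theorem 1.10]{BHO16} for tempered data. It confirms an expectation stated in \cite[Remark 3.5]{BHO16}, of which we know no earlier proof. We do not reprove the separate estimate on the width of the interface, \cite[Theorem 1.15]{BHO16}.
\end{rem}

\subsection{Strategy of proof and organization of the paper}

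Two parts of the proof in \cite{BHO16} account for most of its length. The first is a bound on integrated fourth moments, obtained by a case analysis of four Brownian particles that change color. The second is the construction of an infinite rate dual in the Meyer--Zheng topology. We need neither.

\begin{itemize}
\item \emph{Tightness (Sections~\ref{sec:bound} and~\ref{sec:tight}).} The nonnegative martingales $S_{T-r}u_r(x)$ and $S_{T-r}v_r(x)$ have correlation $\rho$. This alone bounds their quadratic variation in $L^{p/2}$ for $2\le p<p(\rho)$, uniformly in $\gamma$. The quadratic variation is at least $c/h$ times the $\Lambda$-mass of a box of duration $h$ and width $\sqrt h$ just before $(T,x)$. Adding up $h^{-1/2}$ boxes shows that the time increments of $\Lambda$ are of order $\sqrt h$ in $L^{p/2}$. Kolmogorov's criterion applies as soon as $p>4$.
\item \emph{Limit points (Section~\ref{sec:limit}).} The same martingale bound gives $\MP$ and absolute continuity. Separation of types comes from the formula for $\E[u_t(x)v_t(y)]$.
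\item \emph{Uniqueness (Section~\ref{sec:unique}).} We run an arbitrary solution against the \emph{finite rate} model. The duality relation then has two error terms. One vanishes by \eqref{sep}, and the other vanishes as the rate of the dual tends to infinity.
\end{itemize}
Section~\ref{sec:all} proves Theorem~\ref{thm:all} and is not used elsewhere. The only facts about the model that we import are the basic finite rate results of \cite{EF04}, namely \eqref{scaling} and (F1)--(F3) in Appendix~\ref{app:facts}.

Several ingredients are known. Lemma~\ref{lem:cone} is a form of the classical bound on exit times from a cone \cite{S58,B77}. The connection between catalytic branching and Brownian motion in a quadrant goes back to \cite{DP98}, and was used to study densities in \cite{D02}. The cone bound was applied to symbiotic branching in \cite{BDE11}, and gave moment bounds uniform in $\gamma$ in \cite{DM11} and \cite{HO15}, which are the works closest to Section~\ref{sec:bound}. Our addition is to apply it on small boxes, where it yields regularity in time. The use of approximate dual processes is due to Mytnik \cite{M98b}. The smoothing and time integration in Section~\ref{sec:unique} are those of \cite[Proposition 5.1]{BHO16}, which builds on \cite[Section 4.4]{EK86} and \cite{AT00}. The routine compactness and limiting arguments, and the use of the two-point formula, also follow \cite{BHO16}.

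\medskip\noindent\emph{Notation.} We write $g_t$ for the heat kernel, $w_\lambda(x)=\exp(-\lambda\sqrt{1+x^2})$ for $\lambda\in\R$, and $\|\cdot\|_p$ for the norm of $L^p(\p)$. Constants $c,C$ may vary between occurrences but never depend on $\gamma$. We drop the superscript $[\gamma]$ when no confusion can arise, and write $z=u+v$.

\section{A bound on the quadratic variation}\label{sec:bound}

In this section $\rho\in[-1,0)$, $2\le p<p(\rho)$ and $u_0,v_0\in\cB_\tem^+$.

\begin{lemma}\label{lem:cone}
Let $U,V$ be nonnegative continuous martingales on $[0,t]$ with deterministic initial values, such that $[U]=[V]$ and $[U,V]=\rho[U]$. Then
\[
\|U_t+V_t\|_p^2+\|[U]_t\|_{p/2}\le C(p,\rho)\,(U_0+V_0)^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta=\arccos(-\rho)$, so that $p\theta<\pi$. For $\delta>0$ put $Z=\delta+e^{i\theta/2}U+e^{-i\theta/2}V$. Then $\operatorname{Re}Z\ge\delta$ and $|\arg Z|\le\theta/2$, and the complex bilinear bracket is
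\[
[Z,Z]=(2\cos\theta+2\rho)[U]=0 .
\]
By It\^o's formula, $Z^p$ is a local martingale. Moreover,
\[
\operatorname{Re}(Z^p)\ge\cos(p\theta/2)\,|Z|^p\ge\cos(p\theta/2)\cos^p(\theta/2)\,(U+V)^p .
\]
Thus $\operatorname{Re}(Z^p)$ is nonnegative, hence a supermartingale, and $\E(U_t+V_t)^p\le C(\delta+U_0+V_0)^p$. Let $\delta\downarrow0$. The bound on $[U]_t$ follows from the inequalities of Doob and Burkholder--Davis--Gundy.
\end{proof}

\begin{prop}\label{prop:key}
For $s\ge0$, $\eps>0$, $h\in(0,1]$ and $x,\lambda\in\R$,
\begin{align}
\|S_\eps z_s(x)\|_p&\le C(p,\rho)\,S_{s+\eps}z_0(x),\label{point}\\
\|\la\Lambda_{s+h}-\Lambda_s,w_\lambda\ra\|_{p/2}&\le C(p,\rho,\lambda)\,\sqrt h\;\la(S_{s+2h}z_0)^2,w_\lambda\ra .\label{key}
\end{align}
\end{prop}

\begin{proof}
Fix $T>0$. By the Green function representation (F2), the processes $U_r=S_{T-r}u_r(x)$ and $V_r=S_{T-r}v_r(x)$ satisfy the assumptions of Lemma~\ref{lem:cone} on $[0,t]$ for every $t<T$, with
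\[
[U]_t=\int_{[0,t]\times\R}g_{T-r}(x-y)^2\,\Lambda(dr,dy).
\]
The choice $t=s$, $T=s+\eps$ gives \eqref{point}. Now take $t=s+h$ and $T=s+2h$. On the box $Q_x=[s,s+h]\times[x-\sqrt h,x+\sqrt h]$ the integrand is at least $(4\pi eh)^{-1}$. Hence
\[
\|\Lambda(Q_x)\|_{p/2}\le Ch\,(S_{s+2h}z_0(x))^2 .
\]
Since $w_\lambda(y)\le e^{|\lambda|}w_\lambda(x)$ for $|x-y|\le1$, Fubini's theorem gives
\[
\la\Lambda_{s+h}-\Lambda_s,w_\lambda\ra\le\frac{e^{|\lambda|}}{2\sqrt h}\int_\R\Lambda(Q_x)\,w_\lambda(x)\,dx ,
\]
and \eqref{key} follows by Minkowski's inequality.
\end{proof}

By the heat kernel estimate \eqref{heat}, $S_tz_0$ is tempered, uniformly for bounded $t$, and $\la z_t,w_\lambda\ra\le C\la S_1z_t,w_\lambda\ra$. So Proposition~\ref{prop:key} gives, for $\lambda>0$ and $0\le s\le t\le T$,
\begin{equation}\label{moments}
\|\la z_t,w_\lambda\ra\|_p\le C,\qquad
\|\la\Lambda_t-\Lambda_s,w_\lambda\ra\|_{p/2}\le C\sqrt{t-s}.
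\end{equation}
If $u_0,v_0$ have compact support, then \eqref{moments} holds for every $\lambda\in\R$.

\section{Tightness}\label{sec:tight}

Everything reduces to the real increasing process $A_t=A_t^{[\gamma]}=\la\Lambda^{[\gamma]}_t,w_1\ra$.

\begin{lemma}\label{lem:reduce}
Let $\rho\in[-1,0)$. If $(A^{[\gamma]})_{\gamma>0}$ is tight in $\cC_{[0,\infty)}(\R)$, then $(u^{[\gamma]},v^{[\gamma]},\Lambda^{[\gamma]})_{\gamma>0}$ is tight in $\cC_{[0,\infty)}(\cM_\tem^3)$.
\end{lemma}

\begin{proof}
We check Jakubowski's criterion (Appendix~\ref{app:notation}) for each of the three components. Let $\lambda>0$. For $t\le T$ we have $\la z_t,w_\lambda\ra\le C\la z_t,S_{T-t}w_\lambda\ra$. The right side is a nonnegative martingale whose mean does not depend on $\gamma$. The maximal inequality and \eqref{moments} give
\[
\p\Bigl\{\sup_{t\le T}\la z_t+\Lambda_t,w_\lambda\ra>K\Bigr\}\le C/K .
\]
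Sets of the form $\{m:\la m,w_{1/k}\ra\le K_k\text{ for all }k\in\N\}$ are compact in $\cM_\tem$, so compact containment follows.

Let $\phi\in\cC_c^\infty$. The increments of $\la\Lambda,\phi\ra$ and of $[M(\phi)]=\la\Lambda,\phi^2\ra$ are bounded by a constant times those of $A$, so these processes are tight. Then $M(\phi)$ is tight, being a Brownian motion run with the clock $[M(\phi)]$. By \eqref{moments}, $\|\int_s^t\la u_r,\Delta\phi\ra\,dr\|_2\le C(t-s)$, so the drift of $\la u,\phi\ra$ is tight by Kolmogorov's criterion. Thus $\la u,\phi\ra$ is tight, and likewise $\la v,\phi\ra$.
\end{proof}

\begin{prop}\label{prop:tight}
If $\rho\in[-1,-1/\sqrt2)$, then $(u^{[\gamma]},v^{[\gamma]},\Lambda^{[\gamma]})_{\gamma>0}$ is tight in $\cC_{[0,\infty)}(\cM_\tem^3)$.
\end{prop}

\begin{proof}
Choose $p\in(4,p(\rho))$. By \eqref{moments}, $\E|A_t-A_s|^{p/2}\le C|t-s|^{p/4}$ for $s,t\le T$. Apply Kolmogorov's criterion and Lemma~\ref{lem:reduce}.
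\end{proof}

\section{Properties of limit points}\label{sec:limit}

In this section $\rho\in[-1,0)$. We begin with an approximate separation of types at finite rate.

\begin{lemma}\label{lem:sep}
For $t>0$ and $x\in\R$, the expectation $\E[S_\eps u^{[\gamma]}_t(x)\,S_\eps v^{[\gamma]}_t(x)]$ is at most $S_{t+\eps}u_0(x)\,S_{t+\eps}v_0(x)$, and it tends to $0$ as $(\eps,\gamma)\to(0,\infty)$.
\end{lemma}

\begin{proof}
Let $B^1,B^2$ be independent Brownian motions started at $x$, with collision local time $L$. By the two-point formula (F3) and their Markov property at time $\eps$, the expectation equals
\[
\E_{x,x}\bigl[u_0(B^1_{t+\eps})\,v_0(B^2_{t+\eps})\,e^{\gamma\rho(L_{t+\eps}-L_\eps)}\bigr].
\]
The exponential is at most $1$. It tends to $0$ almost surely, because $L_{t+\eps}-L_\eps\to L_t>0$. The product of the other two factors is bounded in $L^2$ for $\eps\le1$, so the Cauchy--Schwarz inequality finishes the proof.
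\end{proof}

Now let $(\mu,\nu,\Lambda)$ be a limit in law in $\cC_{[0,\infty)}(\cM_\tem^3)$ along a sequence $\gamma_n\to\infty$.

\begin{prop}\label{prop:limit}
The pair $(\mu,\nu)$ solves $\MP$ with this $\Lambda$, and $\E\Lambda_t\in\cM_\tem$. It satisfies \eqref{sep} and properties (b) and (c) of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
For $\phi,\psi\in\cC^{(2)}_\rap$, consider $M_t(\phi)$, $N_t(\phi)$ and
\begin{gather*}
M_t(\phi)M_t(\psi)-\la\Lambda_t,\phi\psi\ra,\qquad N_t(\phi)N_t(\psi)-\la\Lambda_t,\phi\psi\ra,\\
M_t(\phi)N_t(\psi)-\rho\la\Lambda_t,\phi\psi\ra .
\end{gather*}
These are continuous functions of the path, and they are martingales for each $\gamma_n$. By \eqref{moments} with some $p>2$, they are uniformly integrable in $n$. Hence they are martingales in the limit, which is $\MP$. Fatou's lemma gives $\E\Lambda_t\in\cM_\tem$ from \eqref{moments}, and \eqref{sep} from Lemma~\ref{lem:sep}.

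Fix $t>0$ and put $\zeta=\mu_t+\nu_t$. By \eqref{point} with $p=2$ and Fatou's lemma, $\E\la(S_{1/k}\zeta)^2,w_1\ra$ is bounded in $k$. So, almost surely, a subsequence of $(S_{1/k}\zeta)_k$ is bounded in $L^2(w_1dx)$. Since $S_{1/k}\zeta\to\zeta$ vaguely, $\zeta$ has a density in this space. This proves (b).

By Lebesgue's differentiation theorem, $\mu_t(x)=\liminf_kS_{1/k}\mu_t(x)$ is a version of the density, and similarly for $\nu_t$. Fatou's lemma and \eqref{sep} give $\E[\mu_t(x)\nu_t(x)]=0$, which proves (c).
\end{proof}

For $\rho=-1$ the limit can be read off directly. The result is due to Tribe \cite{T95}.

\begin{prop}\label{prop:tribe}
For $\rho=-1$ and complementary Heaviside data, $(\mu_t,\nu_t)_{t\ge0}$ has the law of $(\one_{(-\infty,B_t]},\one_{[B_t,\infty)})_{t\ge0}$, where $B$ is a standard Brownian motion.
\end{prop}

\begin{proof}
In (F2) we now have $[U+V]=0$. Thus $u_t+v_t=1$, and $\mu_t+\nu_t$ is Lebesgue measure. If $x>y$, the Brownian motions in (F3) must cross in order to contribute, and then $L_t>0$ almost surely. So $\E[u_t(x)v_t(y)]\to0$ as $\gamma\to\infty$. It follows that almost surely, for every rational $a$, either $\mu_t((a,\infty))=0$ or $\nu_t((-\infty,a))=0$. Hence $\mu_t=\one_{\{x\le I_t\}}dx$ for some $I_t\in[-\infty,\infty]$.

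The martingales in (F2) are bounded here and pass to the limit. This gives $\E[\mu_t\mid\cF_s]=S_{t-s}\mu_s$ for $s<t$, that is,
\[
\p\{I_t\ge x\mid\cF_s\}=\int_{-\infty}^{I_s}g_{t-s}(x-y)\,dy .
\]
As $I_0=0$, the process $I$ has the finite-dimensional distributions of $B$.
\end{proof}

\section{Approximate duality and uniqueness}\label{sec:unique}

In this section $\rho\in(-1,0)$. The first lemma is the computation behind the self-duality in \cite{EF04}. The second supplies first moments, which $\MPp$ does not postulate.

\begin{lemma}\label{lem:ito}
For every solution of $\MP$, the processes \eqref{mpF} are martingales. For the finite rate model with compactly supported data, this holds for all nonnegative $\phi,\psi\in\cC^{(2)}_\tem$.
\end{lemma}

\begin{proof}
The martingales $(M+N)(\phi+\psi)$ and $(M-N)(\phi-\psi)$ are orthogonal, with brackets $2(1\pm\rho)\la\Lambda,(\phi\pm\psi)^2\ra$. So the bilinear bracket of $\lla\mu,\nu,\phi,\psi\rra$ is $8(1-\rho^2)\la\Lambda,\phi\psi\ra$. By It\^o's formula, \eqref{mpF} is the stochastic integral of $F_s$ against a square-integrable martingale, and $|F_s|\le1$. The second claim follows in the same way from (F1) and \eqref{moments}.
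\end{proof}

\begin{lemma}\label{lem:first}
Every solution of $\MP$ or $\MPp$ satisfies $\sup_{t\le T}\E\la\mu_t+\nu_t,w_1\ra<\infty$ for all $T$.
\end{lemma}

\begin{proof}
Put $\zeta=\mu+\nu$, $m_t=\la\zeta_t,w_1\ra$ and $\sigma=\inf\{t:m_t>K\}$. Let $0\le\phi\in\cC_c^\infty$ and $a>0$. Take both test functions in \eqref{mpF} equal to $a\phi/(2\sqrt{1-\rho})$, so that $F_t=e^{-a\la\zeta_t,\phi\ra}$. The integral against $\Lambda$ is then nonnegative, and optional stopping gives
\[
\E[1-F_{t\wedge\sigma}]\le1-F_0+\frac a2\,\E\int_0^{t\wedge\sigma}\la\zeta_s,|\Delta\phi|\ra\,ds .
\]
Divide by $a$ and let $a\downarrow0$. Then take $\phi=w_1\chi(\cdot/n)$ for a smooth cutoff $\chi$, so that $|\Delta\phi|\le Cw_1$ uniformly in $n$, and let $n\to\infty$. By Fatou's lemma,
\[
\E m_{t\wedge\sigma}\le m_0+C\,\E\int_0^{t\wedge\sigma}m_s\,ds .
\]
The right side is at most $m_0+CKt$, so Gronwall's lemma applies and gives $\E m_{t\wedge\sigma}\le m_0e^{Ct}$. Let $K\to\infty$.
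\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
For given $u_0,v_0\in\cB^+_\tem$, all solutions of $\MP$ or $\MPp$ that satisfy \eqref{sep} have the same law.
\end{prop}

\begin{proof}
Let $(\mu,\nu)$ be such a solution, with increasing process $\Lambda$. Fix $t_0\ge0$, $T>0$, an $\cF_{t_0}$-measurable variable $G$ with $|G|\le1$, and nonnegative $\phi,\psi\in\cC_c^\infty$. Write $X_s=(\mu_{t_0+s},\nu_{t_0+s})$. On a product space, let $Y=(\tilde u,\tilde v)$ be an independent solution of $\mathrm{cSBM}(\rho,\gamma)_{\phi,\psi}$, with increasing process $\tilde\Lambda$. For $\eps\in(0,1]$ define
\[
f(s,r)=\E\bigl[G\,F(X_s,S_\eps Y_r)\bigr],\qquad
D(s,r)=\tfrac12\E\bigl[G\,F(X_s,S_\eps Y_r)\,\lla X_s,\Delta S_\eps Y_r\rra\bigr].
\]
Since $|\Delta g_\eps|\le C_\eps g_{2\eps}$, we have
\[
\E|\lla X_s,\Delta S_\eps Y_r\rra|\le C_\eps\,\E\la\mu_{t_0+s}+\nu_{t_0+s},S_{r+2\eps}(\phi+\psi)\ra .
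\]
By Lemma~\ref{lem:first}, $D$ is therefore well defined and bounded on $[0,T]^2$. By the symmetry of the heat kernel, exchanging $X_s$ and $Y_r$ changes neither $f$ nor $D$.

Condition on $Y$ and use the martingale \eqref{mpF} for $X$, with test functions $S_\eps Y_r\in(\cC^{(2)}_\rap)^2$. Then condition on $(G,X)$ and use it for $Y$, with test functions $S_\eps X_s\in(\cC^{(2)}_\tem)^2$. For $r,s\in[0,T]$ we obtain
\begin{align*}
f(T-r,r)-f(0,r)&=\int_0^{T-r}D(s',r)\,ds'+e_1(r),\\
f(s,T-s)-f(s,0)&=\int_0^{T-s}D(s,r')\,dr'+e_2(s),
\end{align*}
where, by independence and $|GF|\le1$,
\[
|e_1(r)|\le4\bigl\la\E\Lambda_{t_0+T},\,\E[S_\eps\tilde u_r\,S_\eps\tilde v_r]\bigr\ra,\qquad
|e_2(s)|\le4\bigl\la\E\tilde\Lambda_T,\,\E[S_\eps\mu_{t_0+s}\,S_\eps\nu_{t_0+s}]\bigr\ra .
\]
Integrate both identities over $[0,T]$ and subtract. The first terms on the left cancel, and so do the integrals of $D$. What remains is
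\begin{equation}\label{dual}
\int_0^Tf(s,0)\,ds-\int_0^Tf(0,r)\,dr=\int_0^T\bigl(e_1(r)-e_2(r)\bigr)\,dr .
\end{equation}

For fixed $\gamma$, we have $\int_0^T|e_2|\to0$ as $\eps\downarrow0$, by \eqref{sep} and dominated convergence. Indeed, \eqref{sep} provides the dominating function $Cw_{-1}$, which is $\E\tilde\Lambda_T$-integrable by \eqref{moments}. Likewise $\int_0^T|e_1|\to0$ as $(\eps,\gamma)\to(0,\infty)$, by Lemma~\ref{lem:sep} applied to $Y$. Here we dominate by $S_{r+\eps}\phi\,S_{r+\eps}\psi\le Ce^{-cx^2}$. This Gaussian is $\E\Lambda_{t_0+T}$-integrable, by definition under $\MPp$ and by square-integrability under $\MP$. Finally, $f(s,0)\to\E[G\,F(X_s,\phi,\psi)]$ boundedly as $\eps\downarrow0$. So \eqref{dual} gives
\[
\lim_{\gamma\to\infty}\limsup_{\eps\downarrow0}
\left|\int_0^T\E\bigl[G\,F(X_s,\phi,\psi)\bigr]ds-\int_0^T\E\bigl[G\,F(X_0,S_\eps Y_r)\bigr]dr\right|=0 .
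\]

The second integral depends on the solution only through the law of $(G,X_0)$. Since $T$ is arbitrary and $X$ is right-continuous, this law determines $\E[G\,F(X_s,\phi,\psi)]$ for every $s\ge0$. The bounded functions $F(\cdot,\cdot,\phi,\psi)$ include the constant $1$, and they are closed under products and under complex conjugation, which exchanges $\phi$ and $\psi$. They generate the Borel $\sigma$-field of $\cM_\tem^2$, because $|\rho|<1$. By the monotone class theorem, the law of $(G,X_0)$ thus determines $\E[G\,\Phi(X_s)]$ for all bounded measurable $\Phi$.

Now let $G$ be a function of finitely many values of $(\mu,\nu)$ up to time $t_0$. Induction on the number of times, starting from $t_0=0$, shows that all finite-dimensional distributions are determined by $(u_0,v_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family is tight by Proposition~\ref{prop:tight}. By Proposition~\ref{prop:limit}, every limit point solves $\MP$ and satisfies \eqref{sep}, (b) and (c). For $\rho>-1$ it also solves $\MPp$, by Lemma~\ref{lem:ito} and because $\E\Lambda_t\in\cM_\tem$. Proposition~\ref{prop:unique} then gives (a) and the convergence. For $\rho=-1$ the limit is identified by Proposition~\ref{prop:tribe}.
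\end{proof}

\section{Tightness for all negative correlations}\label{sec:all}

The condition $\rho<-1/\sqrt2$ was used only to show that $A$ is tight. We now prove this for every $\rho\in(-1,0)$. Fix $p\in(2,p(\rho))$ and $T\in\N$, and write $q=p/2>1$ and $w=w_1$. The next lemma says that the growth of $A$ just after a stopping time is controlled by its growth before that time. This will exclude jumps in the limit.

\begin{lemma}\label{lem:overshoot}
There is a constant $C$ such that, for all $\eps\in(0,1]$, all $s\in[0,T]$ and all stopping times $\tau$ with values in $[s,T]$,
\[
\E(A_{\tau+\eps}-A_\tau)^q\le C\eps^{q/2}+C\,\E(A_\tau-A_s)^q .
\]
\end{lemma}

\begin{proof}
Put $H_t=S_{2\eps}z_t$ and $R_t=\sqrt\eps\,\la H_t^2,w\ra$. The constant in \eqref{key} does not depend on the initial data, so the strong Markov property gives $\E(A_{\tau+\eps}-A_\tau)^q\le C\,\E R_\tau^q$. By \eqref{point} and Minkowski's inequality, $\|R_s\|_q\le C\sqrt\eps$. It remains to prove the energy estimate
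\begin{equation}\label{energy}
\|R_\tau\|_q\le C\|R_s\|_q+C\|A_\tau-A_s\|_q .
\end{equation}

Let
\[
k(y)=\sqrt\eps\int_\R g_{2\eps}(x-y)^2w(x)\,dx=(8\pi)^{-1/2}S_\eps w(y)\le Cw(y).
\]
Apply It\^o's formula to $H_t(x)^2$ and integrate against $\sqrt\eps\,w(x)\,dx$. The stochastic Fubini theorem applies after localization, since $z$ and $\Lambda$ have continuous paths in $\cM_\tem$. We get
\[
dR_t=\sqrt\eps\,\la H_t\Delta H_t,w\ra\,dt+2(1+\rho)\,d\la\Lambda_t,k\ra+dJ_t ,
\]
where $J$ is a continuous local martingale with
\[
d[J]_t=8(1+\rho)\int_\R\eps\,\bigl(S_{2\eps}(wH_t)(y)\bigr)^2\,\Lambda(dt,dy).
\]
By the Cauchy--Schwarz inequality the last integrand is at most $k(y)R_t$, so $d[J]\le CR\,dA$. Also $H\Delta H\le\frac12\Delta(H^2)$, so integration by parts gives $\la H\Delta H,w\ra\le\frac12\la H^2,\Delta w\ra\le\la H^2,w\ra$. Hence $\bar R_t=e^{-t}R_t$ satisfies
\[
d\bar R_t\le C\,dA_t+e^{-t}dJ_t .
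\]
Let $R^*$ be the supremum of $\bar R$ over $[s,\tau\wedge\sigma]$, where $\sigma=\inf\{t\ge s:R_t\ge K\}$. Then $R^*\le R_s\vee K$, so $\|R^*\|_q<\infty$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\[
\|R^*\|_q\le\|R_s\|_q+C\|A_\tau-A_s\|_q+C\|R^*\|_q^{1/2}\|A_\tau-A_s\|_q^{1/2}.
\]
Absorb the last term using Young's inequality and let $K\to\infty$. This proves \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:reduce} and the proof of Theorem~\ref{thm:main}, it suffices to show that every sequence $A^n=A^{[\gamma_n]}$ has a subsequence that converges in law in $\cC_{[0,\infty)}(\R)$.

By \eqref{moments}, the random measures $dA^n$ on $[0,\infty)$ are tight in the vague topology. After passing to a subsequence and using Skorokhod's representation, we may assume that they converge almost surely to a Radon measure $\alpha$. We will show that $\alpha$ has no atoms. Then $A^n_t\to\alpha([0,t])$ for every $t$, and the convergence is locally uniform by monotonicity.

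For fixed $t$, \eqref{moments} and Fatou's lemma give $\E\,\alpha(\{t\})\le C\sqrt h$ for all $h\in(0,1]$. So almost surely $\alpha$ has no atom at a rational time. Fix $0<\eta<\delta$ and $m\in\N$. For $s\in\{0,\frac1m,\dots,T-\frac1m\}$, define
\begin{gather*}
E_s=\bigl\{\text{there is }t\in(s,s+\tfrac1m)\text{ with }\alpha([s,t))<\eta\text{ and }\alpha(\{t\})>2\delta\bigr\},\\
\tau_n=\inf\{r\ge s:A^n_r-A^n_s\ge\eta\}\wedge(s+\tfrac1m).
\end{gather*}
We always have $A^n_{\tau_n}-A^n_s\le\eta$. On $E_s$ we have $\liminf_n\tau_n\ge t$, and so, for every $\eps\in(0,1]$,
\[
\liminf_{n}\,(A^n_{\tau_n+\eps}-A^n_{\tau_n})\ge\alpha\bigl((s,t+\tfrac\eps2)\bigr)-\eta>\delta .
\]
For $\tau=\tau_n$, Lemma~\ref{lem:overshoot} is a statement about the law of $A^n$ alone, so it holds on the new probability space. Apply it with Fatou's lemma and let $\eps\downarrow0$. This gives
\[
\delta^q\,\p(E_s)\le C\liminf_n\E(A^n_{\tau_n}-A^n_s)^q\le C\eta^{q-1}\liminf_n\E(A^n_{s+1/m}-A^n_s).
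\]
Summing over $s$ and using \eqref{moments}, we find $\p(\bigcup_sE_s)\le C\delta^{-q}\eta^{q-1}$, uniformly in $m$.

If $\alpha$ has an atom of mass greater than $2\delta$ at an irrational time $t<T$, then $E_{\lfloor mt\rfloor/m}$ occurs for all large $m$. The probability of such an atom is therefore at most $C\delta^{-q}\eta^{q-1}$, which tends to $0$ as $\eta\downarrow0$. Since $\delta$ and $T$ were arbitrary, $\alpha$ has no atoms.
\end{proof}

\appendix
\section{Appendix}

\subsection{Spaces of functions and measures}\label{app:notation}

We write $\la m,f\ra=\int f\,dm$, $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ and $S_tm=g_t*m$. The weights satisfy $|w_1'|\le w_1$, $|\Delta w_1|\le2w_1$ and $w_\lambda(y)\le e^{|\lambda||x-y|}w_\lambda(x)$. The last inequality implies
\begin{equation}\label{heat}
c(\lambda,T)\,w_\lambda\le S_tw_\lambda\le C(\lambda,T)\,w_\lambda,\qquad 0\le t\le T,\ \lambda\in\R .
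\end{equation}
A measurable function $f$ is tempered ($f\in\cB_\tem$) if $fw_\lambda$ is bounded for every $\lambda>0$. It is rapidly decreasing ($f\in\cB_\rap$) if $fw_\lambda$ is bounded for every $\lambda\in\R$. A superscript $+$ denotes nonnegative elements. The spaces $\cC^{(2)}_\tem$ and $\cC^{(2)}_\rap$ consist of the $C^2$ functions $f$ with $f,f',f''$ in $\cB_\tem$ and $\cB_\rap$, respectively.

The Polish space $\cM_\tem$ consists of the measures $m$ with $\la m,w_\lambda\ra<\infty$ for all $\lambda>0$. Convergence means vague convergence together with convergence of these integrals. The weights $e^{-\lambda|x|}$ of \cite{BHO16} define the same spaces and topology. The path space $\cC_{[0,\infty)}(E)$ carries the topology of locally uniform convergence, which coincides there with the Skorokhod topology. Filtrations satisfy the usual conditions.

We use Jakubowski's criterion \cite[Theorem 3.1]{J86} in the following form. A family of continuous processes $X^\gamma$ in a Polish space $E$ is tight if both of the following hold:
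\begin{itemize}
\item[(i)] for all $T,\eps>0$ there is a compact $K\subset E$ with $\p\{X^\gamma_t\in K\text{ for all }t\le T\}\ge1-\eps$ for all $\gamma$;
\item[(ii)] the real processes $f(X^\gamma)$ are tight for each $f$ in a set of continuous functions that separates points and is closed under addition.
\end{itemize}

\subsection{The finite rate model}\label{app:facts}

Let $\rho\in[-1,0)$, $\gamma>0$ and $u_0,v_0\in\cB^+_\tem$. The following results are from \cite{EF04}.
\begin{itemize}
\item[(F1)] \emph{Well-posedness} (Definition 3 and Theorem 4). Equation \eqref{spde} has a solution with $u_t,v_t\in\cB_\tem^+$ for all $t$, which is unique in law and strong Markov. It solves $\MP$ with $\Lambda=\Lambda^{[\gamma]}$. If $u_0,v_0\in\cB^+_\rap$, then $u_t,v_t\in\cB_\rap^+$ for all $t$, and test functions in $\cC^{(2)}_\tem$ are allowed in $\MP$.
\item[(F2)] \emph{Green function representation} (Corollary 19). Let $T>0$, and let $\phi$ be continuous with $|\phi|\le Cw_\lambda$ for some $\lambda>0$. Then $U_t=\la u_t,S_{T-t}\phi\ra$ and $V_t=\la v_t,S_{T-t}\phi\ra$ are continuous martingales on $[0,T]$, with
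\[
[U]_t=[V]_t=\int_{[0,t]\times\R}\bigl(S_{T-r}\phi(y)\bigr)^2\,\Lambda(dr,dy),\qquad[U,V]=\rho[U].
\]
\item[(F3)] \emph{Two-point formula} (Proposition 12, for one particle of each type). Let $B^1,B^2$ be independent Brownian motions started at $x,y$, and let $L_t$ be the occupation density of $B^1-B^2$ at $0$ up to time $t$. Then
\[
\E[u_t(x)v_t(y)]=\E_{x,y}\bigl[u_0(B^1_t)\,v_0(B^2_t)\,e^{\gamma\rho L_t}\bigr].
\]
\end{itemize}

\end{document}
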